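\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[The Hodge theorem for non-unitary flat bundles]
{The Hodge theorem for non-unitary flat bundles and the kernel of the odd signature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which flat complex vector bundles on a closed oriented manifold of dimension at least three satisfy the Hodge theorem for the non-self-adjoint Laplacian used in the theory of refined analytic torsion. For every flat bundle we give lower bounds for the generalized kernel of this operator, and we prove that a generic Riemannian metric attains them. It follows that the odd signature operator is invertible for some metric if and only if the semisimplification of the bundle is acyclic. On a $3$-manifold, every semisimple flat bundle satisfies the Hodge theorem for a generic metric. Finally we show that a semisimple flat bundle satisfies it for all metrics only if it is unitary.
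\end{abstract}
\maketitle

\section{Introduction}

The refined analytic torsion of M. Braverman and T. Kappeler (\cite{BK1}, \cite{BK2}) and the complex valued torsion of S. Cappell and E. Miller (\cite{CM}) are built from a flat bundle $E\to M$ and a Riemannian metric $g$, without a fiber metric on $E$. Let $d$ be the flat exterior derivative, $\Gamma$ the chirality operator and $\delta=\pm\Gamma d\Gamma$. The basic operator is the flat Laplacian $\Delta=d\delta+\delta d$, which in odd dimensions is the square of the odd signature operator $\B=\Gamma d+d\Gamma$. It is the ordinary Hodge Laplacian acting on equivariant forms on the universal covering, and it depends holomorphically on the connection. However, it is not self-adjoint in general, and the Hodge decomposition
\begin{equation}\label{E:hodge}
\Omega^\bullet(E)=\im d\ \oplus\ (\ker d\cap\ker\delta)\ \oplus\ \im\delta
\end{equation}
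can fail. For example, if $0\ne\zeta\in\C^m$ and $\zeta\cdot\zeta=0$, then $e^{\zeta\cdot x}$ is a harmonic section of an acyclic flat line bundle on a flat torus. For hyperbolic examples see \cite{Mu}.

This failure accounts for several standing hypotheses of the theory. Braverman and Kappeler call a metric admissible for an acyclic connection if $\B$ is invertible. They note that there might be no such metric, and they prove that one exists when the connection is close to an acyclic Hermitian one (Section 2 in \cite{BK1}). On a manifold with boundary, R.-T. Huang and Y. Lee (\cite{HL}) need (\ref{E:hodge}) on the boundary to define their boundary conditions, and they obtain it by assuming that the boundary holonomy is unitary (their Assumption A).

In this paper we decide when (\ref{E:hodge}) can be achieved, and we compute the least possible defect when it cannot. Let $M$ be closed and oriented, of dimension $m\ge3$. Let $K^q(E)$ be the generalized kernel of $\Delta$ on $q$-forms, let $b_q(E)=\dim H^q(M,E)$, and put
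\begin{equation}\label{E:kappa}
\kappa_q(E,g)=\sum_{j\le q}(-1)^{q-j}\dim K^j(E),\qquad
\chi_q(E)=\sum_{j\le q}(-1)^{q-j}b_j(E).
\end{equation}
Our main result (Theorem \ref{T:main}) states that
\begin{equation}\label{E:main}
\kappa_q(E,g)\ \ge\ \sum_F\mu_q(F)\quad\text{for all $g$, with equality for an open dense set of $g$.}
\end{equation}
Here $F$ runs over the composition factors of $E$. If $m$ is odd, $\mu_q(F)$ is the larger of $\chi_q(F)$ and $\chi_q(F^*)$, rounded up to an even number when $F$ is symplectic. If $m$ is even, the signature of $M$ and a mod $2$ invariant also enter in the middle degrees (Definition \ref{D:mu}). There is no restriction on the rank or on the holonomy.

In particular, in odd dimensions an irreducible $F$ satisfies (\ref{E:hodge}) for some metric exactly when $F$ and $F^*$ have the same Betti numbers and, if $F$ is symplectic, these numbers are even (Corollary \ref{C:hodge}). An admissible metric exists exactly when the semisimplification of $E$ is acyclic (Corollary \ref{C:adm}). On a $3$-manifold, every semisimple flat bundle satisfies (\ref{E:hodge}) for a generic metric (Corollary \ref{C:three}). Genericity cannot be dropped for any non-unitary semisimple bundle (Theorem \ref{T:unitary}), and (\ref{E:main}) is false on surfaces.

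To prove (\ref{E:main}) we take a metric at which the generalized kernel is locally as small as possible. The first variation of the metric only shows that a sum of stress tensors, taken over a flat frame, vanishes. In higher rank the terms of this sum may cancel. We therefore use variations of all orders, in rapidly oscillating directions. Their leading terms are rational functions of the frequencies, and the iterated residues along the complex null cone generate a full matrix algebra.

The sections are arranged in the following way. Section 2 contains the lower bounds. In Section 3 we analyze oscillating perturbations of the metric. In Section 4 we prove the generic equality and derive its consequences. In Section 5 we show that the generalized kernel always depends on the metric when some composition factor is not unitary.

We now mention related work. The study of generic spectra goes back to K. Uhlenbeck (\cite{Uh}). It was extended to forms on $3$-manifolds in \cite{EP}, and recently to scalar operators with finite symmetry in \cite{MS}. These papers concern self-adjoint operators. In \cite{HT} non-unitary twists of Pollicott--Ruelle resonances at zero are studied for generic representations. Lemma \ref{L:rank} below plays the role of Petri's condition in the work of C. Wendl (\cite{We}) and of A. Doan and T. Walpuski (\cite{DW}), who treat Euclidean local systems. We do not use their method of counting jets. The equation $v+Skv=\alpha$ in Section 4 is a form of the Beltrami equation of \cite{DS} and \cite{IM}. Extracting matrix algebras from oscillating coefficients is an idea from homogenization (\cite{Ta}, \cite{GMS}). The approximation of a network by a metric in Section 5 follows an idea of Y. Colin de Verdi\`ere (\cite{CdV}).

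\section{The generalized kernel of the flat Laplacian}

From now on $M$ is a closed connected oriented manifold of dimension $m\ge3$, and flat bundles are complex unless stated otherwise. In this section we collect the properties of the generalized kernel which hold for every metric.

\subsection{The flat Laplacian}
We pair $\Omega^q(E)$ with $\Omega^q(E^*)$ by the complex bilinear form $\langle\alpha,\beta\rangle=\int_M\alpha\wedge*\beta$. All transposes $A^t$ refer to this pairing, and $\delta$ is the transpose of $d$ on $E^*$. The chirality operator $\Gamma$ is a constant multiple of $*$ in each degree, with $\Gamma^2=1$ and $\delta=(-1)^{m+1}\Gamma d\Gamma$ (\cite{BGV}). In a flat frame, $d$, $\delta$, $\Gamma$ and $\Delta$ act on each component as the usual scalar operators.

The spectrum of $\Delta$ is discrete. Let $\Pi$ be the spectral projection onto the generalized kernel $K=K(E)$. Let $G_E$ be $\Delta^{-1}$ on $\ker\Pi$ and zero on $K$; it is a classical $\Psi$DO of order $-2$. Both operators commute with $d$, $\delta$ and $\Gamma$. Hence
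\begin{equation}\label{E:split}
\Omega^\bullet(E)=d(\ker\Pi)\oplus K\oplus\delta(\ker\Pi),
\end{equation}
and $(K,d)$ computes $H^\bullet(M,E)$. Since $\Pi^t$ is the spectral projection for $E^*$, the pairing of $K^q(E)$ with $K^q(E^*)$ is perfect. Let $r_q(E)$ be the rank of $d$ on $K^q(E)$. Using the pairing and $\Gamma$, we get
\begin{equation}\label{E:ranks}
\kappa_q(E,g)=\chi_q(E)+r_q(E)=\chi_q(E^*)+r_q(E^*),\qquad r_q(E)=r_{m-1-q}(E^*).
\end{equation}

\begin{lemma}\label{L:hodge}
The decomposition (\ref{E:hodge}) holds if and only if $\kappa_q(E,g)=\chi_q(E)$ for all $q$.
\end{lemma}

\begin{proof}
The equalities say that $d$, and hence $\delta$, vanishes on $K$. Then (\ref{E:split}) is (\ref{E:hodge}). Conversely, (\ref{E:hodge}) implies that $\Delta$ is injective on $dK$. Since it is also nilpotent there, $dK=0$.
\end{proof}

Suppose that $m=2p$. We write $\alpha=\alpha^++\alpha^-$ and $K^p=K^+\oplus K^-$ for the decompositions of $p$-forms under $\Gamma$. On $p$-forms $\Gamma^t=(-1)^p\Gamma$. The index of the twisted signature operator can be computed on $K$, where the degrees $q$ and $m-q$ cancel for $q\neq p$. A flat bundle has Chern character $\rank E$, so the twisted signature theorem (\cite{BGV}) gives the first equality in
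\begin{equation}\label{E:middle}
\begin{aligned}
|\dim K^+-\dim K^-|&=\rank E\cdot|\sign M|,\\
2\kappa_q(E,g)&=\dim K^p+(-1)^q\rank E\cdot e(M)\qquad(q=p-1,\,p).
\end{aligned}
\end{equation}
Here $e(M)$ is the Euler characteristic, and $\sign M=0$ for odd $p$. The second equality follows from $\dim K^j=\dim K^{m-j}$.

\subsection{Lower bounds}
Let $F$ be an irreducible flat bundle. If $F\cong F^*$, then by Schur's lemma $F$ has a flat non-degenerate bilinear form $\omega$, unique up to a scalar. We call $F$ orthogonal or symplectic according as $\omega$ is symmetric or skew, and we use $\omega$ to identify $F^*$ with $F$.

\begin{lemma}\label{L:nu}
Let $m=2p$ with $p$ odd, and let $F$ be symplectic with $b_p(F)=0$. Then
$$\nu(F):=\dim\{\alpha\in\Omega^p(F)\mid d\alpha=0,\ \Gamma\alpha=\alpha\}\mod 2$$
does not depend on $g$.
\end{lemma}

\begin{proof}
For $g$ near a given metric, let $L_g\subset\Omega^p(F)$ be the spectral subspace of $\Delta$ for a fixed small disc about $0$. The form $\int_M\omega(\alpha\wedge\beta)$ is symmetric and non-degenerate on $L_g$. The subspaces $L_g^\pm$ are isotropic and complementary, hence maximal isotropic. The annihilator of the exact forms in $L_g$ consists of the closed ones. Since $b_p(F)=0$, these form a maximal isotropic subspace too. All these spaces vary continuously with $g$, and $\nu(F)$ is the parity of the dimension of the intersection of two of them. Such a parity is locally constant (\cite{Mum}), and the space of metrics is connected.
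\end{proof}

We put $\nu(F)=0$ in all other cases.

\begin{definition}\label{D:mu}
For irreducible $F$, let $\mu_q(F)$ be the least integer $\mu$ such that:
\begin{enumerate}
\item[(a)] $\mu\ge\chi_q(F)$ and $\mu\ge\chi_q(F^*)$;
\item[(b)] $\mu$ is even, if $F$ is symplectic;
\item[(c)] $2\mu\ge\rank F\cdot\big(|\sign M|+(-1)^qe(M)\big)$, if $m=2p$, $p$ is even and $q\in\{p-1,p\}$;
\item[(d)] $\mu>\chi_q(F)$, if $m=2p$, $\nu(F)=1$ and $q\in\{p-1,p\}$.
\end{enumerate}
In general $\mu_q(E)$ is the sum of $\mu_q(F)$ over the composition factors of $E$, counted with multiplicity.
\end{definition}

\begin{lemma}\label{L:lower}
The numbers $\kappa_q(E,g)$ are additive in short exact sequences of flat bundles, and $\kappa_q(E,g)\ge\mu_q(E)$ for every metric.
\end{lemma}

\begin{proof}
A short exact sequence of flat bundles gives an exact sequence of spaces of forms which commutes with $\Delta$, hence with $\Pi$. This proves additivity. It remains to see that $\kappa_q(F,g)$ satisfies (a)--(d). Conditions (a) and (c) follow from (\ref{E:ranks}) and (\ref{E:middle}). If $F$ is symplectic, each $K^j(F)$ carries a non-degenerate skew form, which gives (b). If $\nu(F)=1$, there is a non-zero exact $p$-form with $\Gamma\alpha=\alpha$. It lies in $K^p$, so $r_p(F)=r_{p-1}(F)>0$. This gives (d).
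\end{proof}

\subsection{Scalar kernels}
We fix a coordinate ball $U\subset M$ and dual flat frames of $E$ and $E^*$ on $U$. For $\alpha\in K(E)$ and $\beta\in K(E^*)$ with components $\alpha_a$ and $\beta_a$, let $\alpha\boxtimes\beta$ be the operator
$$f\longmapsto\sum_a\alpha_a\langle f,\beta_a\rangle$$
on scalar forms with compact support in $U$. We identify such operators with their smooth kernels on $U\times U$. By linearity we get a map $A\mapsto A^\natural$ on $\End K(E)=K(E)\otimes K(E^*)$. It commutes with transposition and with composition by $d$, $\delta$ or $\Gamma$ on either side. For orthogonal or symplectic $F$ we have $(\alpha\boxtimes\beta)^t=\beta\boxtimes\alpha$ or $-\beta\boxtimes\alpha$, respectively.

We will use Aronszajn's theorem (\cite{Ar}): if $\Delta f=0$ on a connected open set and the form $f$ vanishes to infinite order at a point, then $f=0$.

\begin{lemma}\label{L:ucp}
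Let $F$ be irreducible. Then $A\mapsto A^\natural$ is injective on $\End K(F)$. If $F\not\cong F^*$, the images of $\End K(F)$ and $\End K(F^*)$ intersect only in $0$.
\end{lemma}

\begin{proof}
Let $V$ be the holonomy representation of $F$. Taking components on the universal covering gives an equivariant map $K(F)\otimes V^*\to\Omega^\bullet(\widetilde M)$. As $V^*$ is irreducible, its kernel has the form $K'\otimes V^*$, and clearly $K'=0$. The same holds for $K(F^*)\otimes V$. If $V\not\cong V^*$, the two images are isotypic of different types, hence independent. All these forms are annihilated by a power of $\Delta$. By repeated use of Aronszajn's theorem, they are determined by their restrictions to a lift of $U$. The lemma follows, because $A^\natural$ is the image of $A\otimes\mathrm{id}_V$ under the tensor product of the two maps.
\end{proof}

\section{Oscillating perturbations of the metric}

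In this section we prove the local statement on which the main theorem rests.

\subsection{The perturbations}
We write $\Lambda=\Lambda^\bullet T^*M\otimes\C$. For an endomorphism $h$ of $T^*M$, let $\hat h$ be its extension to $\Lambda$ as a derivation. Let $h$ be symmetric, traceless and compactly supported in $U$, and let $g_h$ be the metric which is $g(e^h\cdot,\cdot)$ on covectors. It has the same volume form as $g$, and its codifferential is $a^{-1}\delta a$, where $a=e^{\hat h}$. We put
$$k=k(h)=(a-1)(a+1)^{-1}=\tfrac12\hat h+O(h^3).$$
This endomorphism preserves degrees, and $k^t=k$, $\Gamma k\Gamma=-k$. A statement holds \emph{for small $h$} if, for every finite family of such $h_j$, it holds for $h=\sum s_jh_j$ with small real $s_j$.

A \emph{test} consists of $L\ge2$ such fields $h_1,\dots,h_L$ and covectors $\xi_1,\dots,\xi_L\in\mathbb R^m$. We require that $\xi_I:=\sum_{j\in I}\xi_j$ vanishes for $I=\{1,\dots,L\}$ and for no other non-empty $I$. Let $\Phi(h)$ be a power series in $k$, made of traces of products of $k$ with fixed operators. We denote by $[\Phi]$ the coefficient of $s_1\cdots s_L$ in
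$$\Phi\Big(\sum_js_je^{i\tau\xi_j\cdot x}h_j\Big).$$
We write $\Phi\approx0$ if $[\Phi]=O(\tau^{-\infty})$ as $\tau\to\infty$, for every test. If $\Phi(h)=0$ for small $h$, then $[\Phi]=0$ by multilinearity.

The coefficient of $\prod_{j\in I}s_j$ in $k$ is $e^{i\tau\xi_I\cdot x}k_I$, where $k_I$ is independent of $\tau$ and $k_{\{j\}}=\hat h_j/2$. Put $A^\theta=e^{-i\theta\cdot x}Ae^{i\theta\cdot x}$. For a smooth kernel $T$ we then have
\begin{equation}\label{E:part}
[\Tr(TkA_1k\cdots A_{r-1}k)]=\sum\Tr\big(Tk_{I_1}A_1^{\tau\theta_1}k_{I_2}\cdots A_{r-1}^{\tau\theta_{r-1}}k_{I_r}\big).
\end{equation}
The sum is over the ordered partitions $(I_1,\dots,I_r)$ of $\{1,\dots,L\}$ into non-empty sets, and $\theta_j=\xi_{I_{j+1}\cup\dots\cup I_r}\neq0$.

\begin{lemma}\label{L:neg}
Let $T$ have a smooth kernel and let $A_1,\dots,A_{r-1}$ be $\Psi$DO's of order $\le0$ on $\Lambda\otimes E$. If some $A_j$ has a smooth kernel on $U\times U$, then $\Tr(TkA_1k\cdots A_{r-1}k)\approx0$.
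\end{lemma}

\begin{proof}
We may cut off all kernels to compact subsets of $U\times U$. Since $[\partial_{x_i},A^\theta]=[\partial_{x_i},A]^\theta$, the operators $A^\theta$ of order $\le 0$ are bounded on each $H^s$, $s\in\mathbb N$, uniformly in $\theta$. If $A_j$ has a smooth kernel, integration by parts shows that $A_j^{\tau\theta_j}:H^s\to L^2$ has norm $O(\tau^{-s})$. Finally, $T:L^2\to H^s$ is of trace class for every $s$.
\end{proof}

Put $S_E=(d\delta-\delta d)G_E$. We write $G$ and $S$ for the operators of the trivial line bundle. Then $G_E-G\otimes1$ and $S_E-S\otimes1$ have smooth kernels on $U\times U$, because $G_E$ and $G\otimes1$ are parametrices of the same operator on $U$. The principal symbol of $S$ is
$$\frac{2R(\xi)}{Q(\xi)}-1,\qquad Q(\xi)=g(\xi,\xi),\qquad R(\xi)=\xi\wedge\iota_{\xi^\sharp}=\widehat{\xi\otimes\xi^\sharp}.$$
The series $W=k(1+Sk)^{-1}$ satisfies $W^t=W$ and $\Gamma W\Gamma=-W$. Hence
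\begin{equation}\label{E:sym}
\Tr(TW)=\Tr(\widetilde TW),\qquad\text{where}\quad\widetilde T=\tfrac14\big(T+T^t-\Gamma(T+T^t)\Gamma\big).
\end{equation}

\subsection{The leading Taylor coefficient}
We say that a smooth kernel $T$ on $U\times U$ \emph{vanishes to order $N$} if its derivatives of order less than $N$ vanish on the diagonal. For $N\le0$ this is no condition. If $N\ge0$, then $T(y+z,y)=t_y(z)+O(|z|^{N+1})$, where $t_y$ is a homogeneous polynomial of degree $N$ with values in $\End\Lambda_y$.

We must allow some terms of lower order. For $o=1,2$, a power series in $k$ has \emph{weight $o$} if it is a linear combination of words $kA_1k\cdots A_{r-1}k$ of the following kind. Each $A_j$ is either $S$, or a classical $\Psi$DO on $\Lambda$ of order $-o_j\in\{-1,-2\}$ whose principal symbol is a polynomial divided by $Q^{o_j}$. The orders add up to $-o$.

\begin{theorem}\label{T:key}
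Let $T$ be a smooth degree preserving kernel on $U\times U$ which is zero in degrees $0$ and $m$, with $T^t=T$ and $\Gamma T\Gamma=-T$. Suppose that
\begin{equation}\label{E:key}
\Tr(TW)+\Tr(T_1W_1)+\Tr(T_2W_2)\approx0,
\end{equation}
where $T_o$ is a smooth kernel and $W_o$ has weight $o$. If $T$ vanishes to order $N\geq0$ and each $T_o$ vanishes to order $N-o$, then $t_y(z)=0$ for all $y\in U$ and all complex $z$ with $g_y(z,z)=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: a rational identity.}
Let $A$ be a classical $\Psi$DO of order $-o$ with principal symbol $a_0$, and let $\theta\ne0$. The standard expansion on oscillating functions reads
$$A^{\tau\theta}f\sim\sum_{n\ge0}\tau^{-o-n}P_nf,$$
uniformly for $f$ in bounded subsets of $C_c^\infty(U)$. Here $P_n$ is a differential operator of order $\le n$ with top part $\sum_{|\alpha|=n}\partial_\xi^\alpha a_0(x,\theta)(-i\partial_x)^\alpha/\alpha!$.

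To compute a trace in (\ref{E:part}), we apply the product of the $k_I$ and $A^{\tau\theta}$ to $T(\cdot,y)$, evaluate at $y$, and integrate the matrix trace. Only terms in which at least $N$ derivatives fall on $T$ survive. So a word of $W$ contributes to the coefficient of $\tau^{-N}$ the integrals over $y$ of
\begin{equation}\label{E:lead}
\tr\Big(t_y(-i\partial_\theta)\big(k_{I_1}a_1(\theta_1+\theta)k_{I_2}\cdots a_{r-1}(\theta_{r-1}+\theta)k_{I_r}\big)\Big)\Big|_{\theta=0},
\end{equation}
where $a_j$ is the principal symbol of $A_j$ at $y$. A word of $W_o$ contributes the same expression with the Taylor coefficient of degree $N-o$ of $T_o$ in place of $t_y$, and nothing if $N<o$. We may multiply $h_1$ by any function. Hence (\ref{E:key}) implies that the sum of all these expressions, with the coefficients of the words, is zero at each $y$. We fix $y$ and write $t=t_y$.

\emph{Step 2: residues on the null cone.}
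The covectors $\eta_j=\xi_{j+1}+\dots+\xi_L$, $1\le j<L$, are independent variables. The identity of Step 1 is rational in them, so it holds for complex $\eta_j$. Its denominators are products of the $Q(\xi_I)$. The null cone $\mathcal N=\{Q=0\}\subset\C^m$ is irreducible, because $m\ge3$. If $I$ is $\{j+1,\dots,L\}$ or $\{1,\dots,j\}$, then $\xi_I=\pm\eta_j$. For every other proper non-empty $I$, $\xi_I$ is a signed sum of at least two of the $\eta_j$, so $Q(\xi_I)$ does not vanish identically on the irreducible variety $\mathcal N^{L-1}$.

Fix $l$ with $1\le l<L$. In each term the sets $I_{j+1}\cup\dots\cup I_r$ form a chain, so at most one $\theta_j$ equals $\pm\eta_l$. We multiply the identity by $Q(\eta_l)^{N+1}$ and restrict to $\eta_l\in\mathcal N$. The terms from $W_o$ have poles of order at most $o+(N-o)=N$, so they disappear. A term from $W$ survives only if some $\theta_j$ is $\pm\eta_l$ and all $N$ derivatives fall on the denominator of that factor. For $|\alpha|=N$ the most singular part of $\partial^\alpha Q^{-1}$ at $\xi$ is
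$$(-2)^NN!\,(\xi^\sharp)^\alpha\, Q(\xi)^{-N-1}.$$
The remaining factors are undifferentiated and have simple poles.

Next we multiply by $\prod_{j\ne l}Q(\eta_j)$ and restrict to $\mathcal N^{L-1}$. Now a term survives only if, for every $j$, its chain contains $\{j+1,\dots,L\}$ or $\{1,\dots,j\}$. A proper initial segment and a proper final segment are never nested. Thus only the partitions $(\{1\},\dots,\{L\})$ and $(\{L\},\dots,\{1\})$ remain. Up to the same non-zero constant, they contribute $\tr(w\,t(\eta_l^\sharp))$ and $\tr(w^t\,t(-\eta_l^\sharp))$, where
$$w=\hat h_1R(\eta_1)\hat h_2\cdots R(\eta_{L-1})\hat h_L.$$
From $T^t=T$ we have $t(-z)=t(z)^t$, so the two contributions are equal. Therefore
\begin{equation}\label{E:word}
\tr\big(w\,t(\eta_l^\sharp)\big)=0\qquad\text{for all }\eta_1,\dots,\eta_{L-1}\in\mathcal N.
\end{equation}

\emph{Step 3: the algebra of words.}
Let $\mathfrak p$ be the space of complex traceless symmetric matrices. It is spanned by the $\eta\otimes\eta^\sharp$ with $\eta\in\mathcal N$, and it generates the Lie algebra $\mathfrak{sl}_m$. The spaces $\Lambda^q_y$, $1\le q\le m-1$, are non-trivial, irreducible and pairwise non-isomorphic $\mathfrak{sl}_m$-modules. By the density theorem, the products of elements of $\hat{\mathfrak p}$ span $\mathcal A=\bigoplus_{q=1}^{m-1}\End\Lambda^q_y$. Products of even length commute with $\Gamma$, and those of odd length anticommute with it. Hence the latter span the space $\mathcal A_1$ of all elements of $\mathcal A$ which anticommute with $\Gamma$.

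Let $0\ne\zeta\in\mathcal N$. Since $L$ and $l$ are arbitrary, (\ref{E:word}) gives $\tr(AR(\zeta)B\,t(\zeta^\sharp))=0$ for all $A,B\in\mathcal A_1$. The trace form is non-degenerate on $\mathcal A_1$, and $R(\zeta),t(\zeta^\sharp)\in\mathcal A_1$. Thus
$$R(\zeta)\,B\,t(\zeta^\sharp)=0\qquad\text{for all }B\in\mathcal A_1.$$
Suppose that $t(\zeta^\sharp)\ne0$. Then the images of the maps $B\,t(\zeta^\sharp)$ span a space containing either some $\Lambda^q_y$ with $1\le q\le m-1$, or an eigenspace of $\Gamma$ in $\Lambda_y^{m/2}$. But $R(\zeta)\ne0$ on each such $\Lambda_y^q$, since $\mathfrak{sl}_m$ acts faithfully. It is also non-zero on both eigenspaces in the middle degree, because the reflection in a non-null vector orthogonal to $\zeta$ commutes with $R(\zeta)$ and exchanges them. This is a contradiction.
\end{proof}

We will combine this theorem with the following observation.

\begin{lemma}\label{L:harm}
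Suppose that $T$ vanishes to order $N$, that $\Delta T$ vanishes to order $N-1$, and that every $t_y$ vanishes on the null cone. Then $T$ vanishes to order $N+1$.
\end{lemma}

\begin{proof}
The polynomial $t_y$ is harmonic for the constant metric $g_y$ and divisible by $g_y(z,z)$. Hence it is zero.
\end{proof}

\section{The generalized kernel for a generic metric}

In this section we show that equality holds in Lemma \ref{L:lower} at every metric whose generalized kernel cannot be reduced by a small perturbation.

\subsection{Exact harmonic forms}
For $1\le q\le m-1$ we consider the subspaces
$$Z^q(E)=\Omega^q(E)\cap\im d\cap\ker\delta,\qquad Z_0^q(E)=\Omega^q(E)\cap\im d\cap\im\delta$$
of $K^q(E)$.

\begin{lemma}\label{L:rank}
Let $Z$ be $Z^q(E)$ or $Z^q_0(E)$, and let $Z_h$ be the same space for $g_h$. Then $\dim Z_h\le\dim Z$ for small $h$. Suppose that equality holds for small $h$. Let $\alpha\in Z$. Let $\beta\in Z^q(E^*)$ in the first case, and let $\beta\in\Omega^q(E^*)$ be closed and coclosed in the second. Then $T=\alpha\boxtimes\beta$ satisfies $\widetilde T=0$.
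\end{lemma}

\begin{proof}
Write $Z=X\cap Y$ in $\Omega^q(E)$, where $X=\im d$ and $Y$ is $\ker\delta$ or $\im\delta$. Then $Z_h=X\cap a^{-1}Y$, and $\beta$ annihilates $X+Y$. The operator $S_E$ is $1$ on $X\cap\ker\Pi$ and $-1$ on $Y\cap\ker\Pi$, and $X$, $Y$ are invariant under $\Pi$. By changing $S_E$ on $K^q$ we obtain an operator $S'$ with
$$(1-S')X\subset Z,\qquad(1+S')Y\subset Z.$$
For $u\in Z_h$ put $v=(u+au)/2$. Then $kv=(au-u)/2\in X+Y$, and
$$(1+S'k)v=\tfrac12(1-S')u+\tfrac12(1+S')au\in Z.$$
For small $h$, the map $u\mapsto(1+S'k)v$ is injective. This proves the inequality.

If the dimensions are equal, the map is onto $Z$. Then $k(1+S'k)^{-1}\alpha\in X+Y$, and so $\langle k(1+S'k)^{-1}\alpha,\beta\rangle=0$ for small $h$. By Lemma \ref{L:neg} we may replace $S'$ by $S\otimes1$, and (\ref{E:sym}) gives $\Tr(\widetilde TW)\approx0$. We have $\Delta\widetilde T=0$, since $\alpha$ and $\beta$ are harmonic. By Theorem \ref{T:key}, Lemma \ref{L:harm} and induction on $N$, the kernel $\widetilde T$ vanishes to infinite order. By Aronszajn's theorem it is zero.
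\end{proof}

\begin{definition}
The metric $g$ is \emph{stable} for $F$ if the dimensions of $K(F)$, $Z^q(F)$ and $Z_0^q(F)$, $1\le q\le m-1$, are the same for $g_h$ as for $g$, for small $h$.
\end{definition}

\subsection{Jordan blocks}

\begin{lemma}\label{L:jordan}
Let $g$ be stable for the irreducible bundle $F$, and let $1\le q\le(m-1)/2$. Then $\delta d=0$ on $K^q(F)$ and on $K^q(F^*)$.
\end{lemma}

\begin{proof}
Put $E=F\oplus F^*$ and work on $\Omega^q(E)\oplus\Omega^{q+1}(E)$. Let $D$ be $d$ on the first summand and $\delta$ on the second. Let $\epsilon$ be $1$ on the first and $-1$ on the second. For small $\lambda\neq0$ we define $L^2$-bounded operators
$$S'(\lambda)=S_E-2\sum_{n\ge1}\lambda^n(DG_E)^n\epsilon,\qquad
P(\lambda)=\Big(1+2\sum_{n\ge1}\lambda^{-n}D^n\Big)\epsilon\Pi.$$
The second sum is finite, and $P(\lambda)$ has finite rank. We claim that
\begin{equation}\label{E:pencil}
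(D-\lambda)\big(S'(\lambda)+P(\lambda)\big)=-(D+\lambda)\epsilon=\epsilon(D-\lambda).
\end{equation}
On $K$ the sum telescopes. On the exact $q$-forms and coexact $(q+1)$-forms in $\ker\Pi$, we have $D=0$ and $S_E=\epsilon$. On the coexact $q$-forms and exact $(q+1)$-forms in $\ker\Pi$, we have $DG_E=D^{-1}$ and $S_E=-\epsilon$, and the sum telescopes again. This proves (\ref{E:pencil}).

Fix a small $\varrho>0$. By stability, for small $h$ the Laplacian of $g_h$ has no eigenvalue $\lambda^2$ with $0<|\lambda|\le\varrho$. Put
$$W(\lambda)=k(1+S'(\lambda)k)^{-1},\qquad f(\lambda)=\det\big(1+P(\lambda)W(\lambda)\big).$$
The function $f$ is meromorphic for $|\lambda|\le\varrho$, with no pole except possibly $0$.

Suppose that $f(\lambda)=0$ with $\lambda\ne0$. Then $v+(S'+P)kv=0$ for some non-zero $v\in L^2$, and (\ref{E:pencil}) gives $(D-\lambda)v+\epsilon(D-\lambda)kv=0$. Write $(1-k)v=\varphi+\psi$, with $\varphi$ of degree $q$ and $\psi$ of degree $q+1$. Since $(1+k)v=a(\varphi+\psi)$, the equation says
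$$d\varphi=\lambda\psi,\qquad a^{-1}\delta a\,\psi=\lambda\varphi.$$
So $\lambda^2$ is an eigenvalue for $g_h$, which is impossible.

For small $h$, the function $f$ is close to $1$ on $|\lambda|=\varrho$. By the argument principle it has neither a zero nor a pole at $0$. Hence $\log f$ is holomorphic in the disc, and
$$\oint_{|\lambda|=\varrho}\lambda^{2j-1}\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\Tr\big((P(\lambda)W(\lambda))^r\big)\,d\lambda=0\qquad(j\ge1).$$
By Lemma \ref{L:neg} the terms with $r\ge2$ are $\approx0$, and in the term $r=1$ we may replace $G_E$ by $G\otimes1$. After this replacement let $W_o$ be the coefficient of $\lambda^o$ in $W(\lambda)$. Then $W_0$ is the restriction of $W$, and $W_o$ has weight $o$ for $o=1,2$. We obtain
\begin{equation}\label{E:res}
\sum_{o\ge0}\Tr(T_oW_o)\approx0,\qquad T_o=\big(D^{2j+o}\epsilon|_K\big)^\natural.
\end{equation}

Suppose that the lemma is false, and take the largest $j\geq1$ with $(\delta d)^j\ne0$ on $K^q(E)$. Put $\Theta=((\delta d)^j|_{K^q})^\natural$. Then
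$$\Delta\Theta=0,\qquad T_1=d\Theta-\Theta\delta,\qquad T_2=-d\Theta\delta=\Delta T_0,\qquad T_o=0\quad(o\ge3).$$
The kernel $T_0$ is symmetric, because $E\cong E^*$. The component of $\widetilde T_0$ in degree $q$ is $\Theta/2$ if $2q+1<m$, and $\Theta$ if $2q+1=m$.

Assume that $\widetilde T_0$ vanishes to order $N$. Then so does $\Theta$, and $T_o$ vanishes to order $N-o$ for $o=1,2$. By (\ref{E:sym}), (\ref{E:res}) and Theorem \ref{T:key}, the Taylor coefficient of degree $N$ of $\widetilde T_0$ vanishes on the null cone. By Lemma \ref{L:harm}, $\Theta$ vanishes to order $N+1$. Hence $\Delta\widetilde T_0=\widetilde T_2$ vanishes to order $N-1$. By the same lemma, $\widetilde T_0$ vanishes to order $N+1$.

By induction and Aronszajn's theorem, $\Theta=0$. Now $\Theta$ is the sum of the contributions of $F$ and $F^*$, and these are equal if $F\cong F^*$. In either case Lemma \ref{L:ucp} contradicts the choice of $j$.
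\end{proof}

\subsection{The generic dimension of the generalized kernel}

\begin{lemma}\label{L:stable}
If $g$ is stable for the irreducible bundle $F$, then $\kappa_q(F,g)=\mu_q(F)$ for all $q$.
\end{lemma}

\begin{proof}
We show that for each $q$ one of the following holds.
\begin{enumerate}
\item[(i)] $r_q(F)=0$ or $r_q(F^*)=0$.
\item[(ii)] $F$ is symplectic and $r_q(F)=1$.
\item[(iii)] $m=2p$, $p$ is even, $q\in\{p-1,p\}$ and $\dim K^p=\rank F\cdot|\sign M|$.
\item[(iv)] $m=2p$, $q\in\{p-1,p\}$, $\nu(F)=1$ and $r_q(F)=2$.
\end{enumerate}
Recall that $\kappa_q$ is even when $F$ is symplectic. By (\ref{E:ranks}) and (\ref{E:middle}), in each of these cases no integer smaller than $\kappa_q$ satisfies Definition \ref{D:mu}, and the lemma follows. For $q=m$, and for the trivial bundle, (i) holds. Since $r_q(F)=r_{m-1-q}(F^*)$, we may assume that $q\le(m-1)/2$ and that $F$ is non-trivial.

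Put $Z=Z^{q+1}(F)$ and $Z'=Z^{q+1}(F^*)$. If $q\ge1$, Lemma \ref{L:jordan} shows that $Z=dK^q(F)$ and $Z'=dK^q(F^*)$. Their dimensions are then $r_q(F)$ and $r_q(F^*)$.

\emph{The case $q+1\ne m/2$.}
Let $\alpha\in Z$, $\beta\in Z'$ and $T=\alpha\boxtimes\beta$. As $T$ and $\Gamma T\Gamma$ act in different degrees, Lemma \ref{L:rank} gives $T+T^t=0$. By Lemma \ref{L:ucp}, for any $\alpha\in K(F)$ and $\beta\in K(F^*)$ we have
\begin{equation}\label{E:skew}
\begin{gathered}
\alpha\boxtimes\beta+(\alpha\boxtimes\beta)^t=0,\quad\alpha\ne0,\quad\beta\ne0\\
\Longrightarrow\quad F\text{ is symplectic and }\beta\in\C\alpha.
\end{gathered}
\end{equation}
So $Z=0$, or $Z'=0$, or $F$ is symplectic and $\dim Z=1$. For $q\ge1$ this is (i) or (ii).

For $q=0$, the map $d$ is injective on sections and identifies $\ker\Delta\cap\Omega^0$ with $Z$, and likewise for $F^*$. If $K^0\ne0$, both $Z$ and $Z'$ are non-zero. Then $F$ is symplectic and $\ker\Delta\cap\Omega^0$ is a line. But this space is the radical of the skew form $\langle\Delta\varphi,\varphi'\rangle$ on the even dimensional space $K^0$, so its dimension is even. Hence $K^0=0$, and (i) holds.

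\emph{The case $q+1=p=m/2$.}
Here $q\ge1$, and we may assume that $Z\ne0$ and $Z'\ne0$. The part of $\alpha\boxtimes\beta$ which anticommutes with $\Gamma$ is
$$\alpha^+\boxtimes\beta^-+\alpha^-\boxtimes\beta^+\quad(p\text{ even}),\qquad
\alpha^+\boxtimes\beta^++\alpha^-\boxtimes\beta^-\quad(p\text{ odd}).$$
Call $Z$ pure if it lies in $K^+$ or in $K^-$. Lemmas \ref{L:rank} and \ref{L:ucp} give the following, for all $\alpha\in Z$ and $\beta\in Z'$.
\begin{itemize}
\item If $F\not\cong F^*$, both summands vanish. A non-zero component of $\beta$ forces one fixed component of every $\alpha$ to vanish, so $Z$ is pure.
\item If $F$ is orthogonal, take $\beta=\alpha$. For odd $p$ we get $Z=0$, which is excluded. For even $p$ we get $\alpha^+\otimes\alpha^-=0$. So $Z\subset K^+\cup K^-$, and $Z$ is pure.
\item If $F$ is symplectic and $p$ is even, then $\alpha^+\otimes\beta^-=\beta^+\otimes\alpha^-$. So $Z$ is pure or $\dim Z=1$.
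\item If $F$ is symplectic and $p$ is odd, then $\alpha^\pm\otimes\beta^\pm=\beta^\pm\otimes\alpha^\pm$. So either $\dim Z=1$, or $Z$ is the sum of a line in $K^+$ and a line in $K^-$.
\end{itemize}
If $F$ is symplectic and $\dim Z=1$, we have (ii). Two situations remain. In both, $Z$ contains an eigenvector $\alpha$ of $\Gamma$, say $0\neq\alpha\in K^+$. It is exact and coexact, so $\alpha\in Z_0^p(F)$. Let $\beta\in K^p(F^*)$ satisfy $\Gamma^t\beta=-\beta$ and annihilate $Z=dK^{p-1}(F)$. Then $\beta$ is coclosed, hence also closed, and $\alpha\boxtimes\beta$ anticommutes with $\Gamma$. By the second case of Lemma \ref{L:rank} and by (\ref{E:skew}), either $\beta=0$, or $F$ is symplectic, $p$ is odd and $\beta\in\C\alpha$.

In the first situation $Z\subset K^+$, and either $F$ is not symplectic or $p$ is even. Every $\beta\in K^p(F^*)$ with $\Gamma^t\beta=-\beta$ annihilates $Z$, and is therefore zero. By duality $K^-(F)=0$. By (\ref{E:middle}), $0<\dim K^p=\rank F\cdot|\sign M|$. Thus $p$ is even and (iii) holds.

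In the second situation $F$ is symplectic, $p$ is odd and $Z$ is a sum of two lines. The condition $\Gamma^t\beta=-\beta$ means $\beta\in K^+$. As $K^+$ annihilates itself, the annihilator of $Z$ has codimension at most one in $K^+$, and we have seen that it lies in $\C\alpha$. Hence $\dim K^p=2\dim K^+\le4$. On the other hand,
$$\dim K^p=b_p+r_{p-1}+r_p=b_p+4.$$
So $b_p=0$, and the closed forms in $K^+$ are those in $Z\cap K^+=\C\alpha$. Thus $\nu(F)=1$, and (iv) holds.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
Let $E$ be a flat complex vector bundle on a closed connected oriented manifold of dimension at least $3$. For every metric, $\kappa_q(E,g)\ge\mu_q(E)$ for all $q$. The metrics for which equality holds for all $q$, that is, for which
$$\dim K^q(E)=\mu_q(E)+\mu_{q-1}(E)\qquad(0\le q\le m,\ \ \mu_{-1}=0),$$
form an open dense set in the $C^\infty$ topology. Any metric can be moved into this set by an arbitrarily small perturbation which is supported in a prescribed ball and preserves the volume form.
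\end{theorem}

\begin{proof}
The inequality is Lemma \ref{L:lower}. The set is open, because $\dim K^q=\kappa_q+\kappa_{q-1}$ is upper semicontinuous and at least $\mu_q+\mu_{q-1}$.

Let $\mathcal O$ be an open neighborhood of a metric $g_0$. Consider the metrics in $\mathcal O$ which have the volume form of $g_0$ and agree with $g_0$ outside a compact subset of $U$. Among them choose $g$ which minimizes the sum of the dimensions of all $K(F)$, $Z^q(F)$ and $Z_0^q(F)$, where $F$ runs over the composition factors of $E$. For small $h$, the metric $g_h$ is a competitor. None of these dimensions increases from $g$ to $g_h$, by semicontinuity and Lemma \ref{L:rank}. So $g$ is stable for every $F$, and Lemmas \ref{L:stable} and \ref{L:lower} complete the proof.
\end{proof}

\subsection{The Hodge theorem and admissible metrics}
Theorem \ref{T:main} and Lemma \ref{L:hodge} give the following criterion. Note that $\mu_q(E)\ge\chi_q(E)$ by (\ref{E:ranks}), since $\mu_q(E)$ is attained.

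\begin{corollary}\label{C:hodge}
The following are equivalent.
\begin{enumerate}
\item The Hodge decomposition (\ref{E:hodge}) holds for some metric.
\item It holds for an open dense set of metrics.
\item $\mu_q(E)=\chi_q(E)$ for all $q$.
\end{enumerate}
If $m$ is odd and $E$ is irreducible, (3) says that $b_q(E)=b_q(E^*)$ for all $q$ and, if $E$ is symplectic, that these numbers are even.
\end{corollary}

\begin{corollary}\label{C:adm}
Let $m$ be odd. The odd signature operator of $E$ is invertible for some metric if and only if all composition factors of $E$ are acyclic. In this case it is invertible for an open dense set of metrics.
\end{corollary}

\begin{proof}
The operator $\B$ is invertible exactly when $K(E)=0$. In that case $K(F)=0$ for every factor, so every factor is acyclic. Conversely, if $F$ is acyclic, so is $F^*$ by Poincar\'e duality, and all $\mu_q(F)$ vanish.
\end{proof}

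Thus the definition of the refined analytic torsion in \cite{BK1}, by the graded determinant of $\B$ itself, applies precisely to the representations with acyclic semisimplification.

\begin{corollary}\label{C:three}
On a closed oriented $3$-manifold, every semisimple flat bundle satisfies (\ref{E:hodge}) for an open dense set of metrics.
\end{corollary}

\begin{proof}
It is enough to treat a non-trivial irreducible $F$. Then $b_0=b_3=0$ and $b_1(F)=b_2(F)=b_1(F^*)=b_2(F^*)$. If $F$ is symplectic, the form $\int_M\omega(\varphi\wedge d\varphi')$ on $K^1$ is skew and has rank $r_1$. So $r_1$ is even, and $b_1=\kappa_1-r_1$ is even. Now apply Corollary \ref{C:hodge}.
\end{proof}

\noindent
{\it Remark} : (1) Conditions (a) and (b) of Definition \ref{D:mu} are actual obstructions in every dimension $m\ge4$, where all finitely presented groups occur as fundamental groups. For the group $\langle x,t\mid txt^{-1}=x^2\rangle$, exactly one of the two characters $t\mapsto2^{\pm1}$ has $b_1\ne0$. For $\Z^2\rtimes SL_2(\Z)$, the symplectic representation $\C^2$ of $SL_2(\Z)$ has $b_1=1$. We have not decided whether (c) and (d) can be stronger than (a) and (b).

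\noindent
(2) Theorem \ref{T:main} fails for $m=2$. By \cite{LL}, a surface of genus at least $2$ carries a semisimple flat bundle which is not semistable for any complex structure. A suitable fixed tensor power then contains, for every complex structure, a line subbundle of degree at least the genus. So it has a non-zero holomorphic section with a zero, which is harmonic and not flat. This tensor power is semisimple and has $\mu_0=b_0$.

\noindent
(3) Let $Y$ be a boundary component of dimension at least $4$ in the setting of \cite{HL}. Corollary \ref{C:hodge} applied to $Y$ decides whether the Hodge decomposition on $Y$ can be obtained from a choice of metric instead of from Assumption A. We do not discuss the other uses of that assumption in \cite{HL}.

\section{The dependence on the metric for non-unitary bundles}

In this section $F$ is irreducible and not unitary, which means that it has no flat Hermitian metric. We construct a metric for which $F$ has a non-zero harmonic section, first on a finite network and then on $M$.

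\subsection{A network with two vertices}
Let $V$ be the holonomy representation of $\pi=\pi_1(M)$, and let $\mathfrak A$ be the image of the real group algebra in $\End(V\oplus V^*)$. It is a semisimple real algebra, and $\gamma^*=\gamma^{-1}$ defines an anti-involution on it.

A linear functional on $\mathfrak A$ which is bounded on $\pi$ is zero. Indeed, the complex valued such functionals form a finite dimensional representation of $\pi$ with an invariant norm, hence a unitary one. Its composition factors are among $V$, $V^*$ and their conjugates, and none of these is unitary.

Put $x_1=1$ and $x_2=-1$. To an edge $e=(i,j,\gamma)$, with $i,j\in\{1,2\}$ and $\gamma\in\pi$, we attach the vector $y_e\in\mathfrak A^2$ defined by
$$v_1^*y_{e,1}+v_2^*y_{e,2}=(v_i-\gamma v_j)^*(x_i-\gamma x_j)\qquad\text{for all }v\in\mathfrak A^2.$$
For $(i,j)=(1,1)$, $(2,2)$ and $(1,2)$ these vectors are
$$(2-\gamma-\gamma^*,\,0),\qquad(0,\,\gamma+\gamma^*-2),\qquad(1+\gamma,\,-1-\gamma^*).$$
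They lie in the real vector space $\mathcal Y=\{y\in\mathfrak A^2\mid(y_1-y_2)^*=y_1-y_2\}$.

\begin{lemma}\label{L:net}
There are finitely many edges $e$ and numbers $w^0_e>0$ such that the $y_e$ span $\mathcal Y$ and $\sum w_e^0y_e=0$.
\end{lemma}

\begin{proof}
Let $f=(f_1,f_2)$ be a real functional which is non-negative on all $y_e$, and put $f_i^*(b)=f_i(b^*)$. The four functionals
$$f_1+f_1^*,\qquad-f_2-f_2^*,\qquad f_2^*-f_1,\qquad f_2-f_1^*$$
are bounded above on $\pi$, and their sum is zero. So they are bounded, and hence zero. Thus $f_2=f_1^*=-f_1$, and $f$ vanishes on $\mathcal Y$. It follows that the convex cone generated by the $y_e$ is all of $\mathcal Y$. Finitely many $y_e$ already generate it. Writing $-\sum y_e$ as a non-negative combination of these gives the $w_e^0$.
\end{proof}

\subsection{Construction of a harmonic section}

\begin{lemma}\label{L:section}
Every conformal class on $M$ contains a smooth metric for which $F$ has a non-zero harmonic section.
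\end{lemma}

\begin{proof}
Fix $g$. We use the real flat bundle with fiber $\mathfrak A$, on which $\pi$ acts by left multiplication. For sections $u$ and $v$, the product $v^*u\in\mathfrak A$ is well defined. For a function $\sigma$ bounded between two positive constants we put
$$\mathcal E_\sigma(v,u)=\int_M\sigma\,g(dv^*,du)\,d\mathrm{vol}\in\mathfrak A.$$
We call this form invertible on a space of sections if its real trace on $V\oplus V^*$ identifies the space with its dual. The trace form of $\mathfrak A$ is non-degenerate, so the associated operator is $\delta\sigma d$. With respect to an auxiliary fiber metric it is a coercive operator plus terms of lower order.

\emph{Balls and tubes.}
The complement of a cut locus is an open ball of full measure. So there are disjoint closed smooth balls $B_1,B_2$ whose union $B$ has a complement of arbitrarily small volume. For $u\in H^1_0(M\setminus B)$, the Sobolev inequality gives
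$$\|u\|_{L^2}\le C\,\mathrm{vol}(M\setminus B)^{1/m}\|u\|_{H^1}.$$
We can therefore choose $B$ so that $\mathcal E_1$ is invertible on $H_0^1(R)$ for every open $R\subset M\setminus B$. We trivialize the flat bundle on each ball.

Since $m\ge3$, we can realize the edges $e=(i,j,\gamma)$ of Lemma \ref{L:net} by disjoint tubes $C_e\cong[0,1]\times D^{m-1}$. The tube $C_e$ meets $B$ exactly in its two ends, transversally, and joins $B_j$ to $B_i$ with holonomy $\gamma$. Let $c_e>0$ be the least Dirichlet integral of a function on $C_e$ which is $0$ on one end and $1$ on the other. Let $R$ be the complement of the balls and tubes. It is a Lipschitz domain.

\emph{Reduction to $\mathcal Y$.}
Write $\bar v_i$ for the mean of $v$ on $B_i$, and let $\mathcal H_0\subset H^1$ be the space where both means vanish. Suppose that $\mathcal E_\sigma$ is invertible on $\mathcal H_0$. As $\mathcal H_0$ is a right $\mathfrak A$-module, there is a unique $u$ with $\bar u_i=x_i$ and $\mathcal E_\sigma(\mathcal H_0,u)=0$. Then
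$$\mathcal E_\sigma(v,u)=\bar v_1^*y_1+\bar v_2^*y_2\qquad(v\in H^1)$$
for a unique $y=y(\sigma)\in\mathfrak A^2$. Taking $v=u$ shows that $y(\sigma)\in\mathcal Y$. It is enough to find a smooth $\sigma$ with $y(\sigma)=0$. For then $u$ is harmonic for the metric $\sigma^{2/(m-2)}g$. Applying $u$ to a non-zero vector of $V$ gives a harmonic section of $F$ with non-zero mean on $B_1$.

\emph{The limit of high contrast.}
Choose a closed affine disc $\mathcal D$ of positive weights about $w^0$ which $w\mapsto\sum w_ey_e$ maps bijectively onto a ball about $0$ in $\mathcal Y$. For $w\in\mathcal D$, let $\sigma_{w,\varepsilon}$ be $\varepsilon^{-1}$ on $B$, $w_e/c_e$ on $C_e$, and $\varepsilon$ on $R$. Let $\mathcal H_1\subset\mathcal H_0$ consist of the sections which vanish on $B$, and let $\mathcal H_2=H_0^1(R)$. Choose closed complements $\mathcal H_0=\mathcal G_0\oplus\mathcal H_1$ and $\mathcal H_1=\mathcal G_1\oplus\mathcal H_2$.

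We multiply the equations $\mathcal E_\sigma(v,u)=0$ for $v$ in $\mathcal G_0$, $\mathcal G_1$, $\mathcal H_2$ by $\varepsilon$, $1$, $\varepsilon^{-1}$, respectively. The resulting system is polynomial in $(\varepsilon,w)$, and at $\varepsilon=0$ it is triangular. Its diagonal blocks are the Neumann problems with mean zero on the balls, the problems on the tubes with Dirichlet conditions at the ends, and the Dirichlet problem on $R$. The first two are invertible because the bundle is trivial there, and the third by the choice of $B$.

So for small $\varepsilon$ the system is invertible, and $u$ converges in $H^1$ as $\varepsilon\to0$, uniformly in $w$. The limit is $x_i$ on $B_i$, and on each tube it is the extension of least energy. Testing with $v$ constant on each ball, we get
\begin{equation}\label{E:limit}
y(\sigma_{w,\varepsilon})\longrightarrow\sum_ew_ey_e\qquad\text{uniformly on }\mathcal D.
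\end{equation}

\emph{Smoothing.}
Fix a small $\varepsilon$. Let $\sigma_w^{n}$ be obtained from $\sigma_{w,\varepsilon}$ by a sequence of positive mollifiers. These functions are smooth, uniformly bounded above and away from zero, and converge to $\sigma_{w,\varepsilon}$ in $L^1$, uniformly in $w$. We claim that for large $n$ the forms $\mathcal E_{\sigma_w^n}$ are uniformly invertible on $\mathcal H_0$, and that $y(\sigma_w^n)\to y(\sigma_{w,\varepsilon})$ uniformly on $\mathcal D$.

Using a fiber metric which is parallel on $B$, we see that these forms have index zero and satisfy a uniform G\aa rding inequality on $\mathcal H_0$. If uniform invertibility failed, then along a subsequence we would have $w_n\to w$ and unit vectors $u_n\in\mathcal H_0$ whose images tend to zero. Any weak limit of $u_n$ lies in the kernel for $\sigma_{w,\varepsilon}$, so it is zero. Then $u_n\to0$ in $L^2$, which contradicts the G\aa rding inequality. Hence, when $w_n\to w$, the solutions $u$ are bounded and converge weakly to the solution for $\sigma_{w,\varepsilon}$. Testing with fixed $v$ gives the convergence of $y$, and the claim follows.

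By (\ref{E:limit}) and the claim, we can choose $\varepsilon$ and $n$ so that the continuous map $w\mapsto y(\sigma_w^n)\in\mathcal Y$ is as close as we wish to $w\mapsto\sum w_ey_e$ on $\mathcal D$. By Brouwer's theorem it has a zero.
\end{proof}

Together with Theorem \ref{T:main}, this characterizes unitary bundles.

\begin{theorem}\label{T:unitary}
Let $E$ be a flat complex vector bundle on a closed connected oriented manifold of dimension at least $3$. The numbers $\dim K^q(E)$ are independent of the metric if and only if all composition factors of $E$ are unitary. In particular, a semisimple flat bundle satisfies (\ref{E:hodge}) for every metric if and only if it is unitary.
\end{theorem}

\begin{proof}
If all factors $F$ are unitary, then $\dim K^q(E)=\sum_Fb_q(F)$, by Lemma \ref{L:lower} and the classical Hodge theorem. Suppose that some factor is not unitary. For a generic metric, $\dim K^0(E)=\mu_0(E)$ is the number of trivial factors. For the metric of Lemma \ref{L:section} it is larger, by additivity. The last assertion follows from Lemma \ref{L:hodge}.
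\end{proof}

\end{document}
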